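\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bal}{\boldsymbol\alpha}
\DeclareMathOperator{\sgn}{sgn}

\title[Beam equations on irrational tori]{Long-time existence for beam equations on irrational tori, by switching off the nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bernier, Feola, Gr\'ebert and Iandoli on small solutions of the semilinear beam equation on almost every rectangular torus. It yields the lifespan $\eps^{-r}$ for every $r$ and uses no normal form. The almost conserved quantity is the Sobolev energy of the free wave that remains after the nonlinearity has been slowly switched off.
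\end{abstract}

\maketitle

\section{Introduction}

For $\nu\in[1,2]^d$ let $\T^d_\nu=\prod_{i=1}^d\R/2\pi\nu_i\Z$. We consider real solutions of
\begin{equation}\label{beam}
\partial_t^2\psi+\Delta^2\psi+\psi+f(\psi)=0,\qquad (\psi,\partial_t\psi)|_{t=0}=(\psi_0,\psi_1),\qquad x\in\T^d_\nu,
\end{equation}
where $f\in C^\infty(\R,\R)$ and $f(0)=f'(0)=0$. Sobolev norms are the standard ones, $\|u\|_{H^s}=\|(1-\Delta)^{s/2}u\|_{L^2(\T_\nu^d)}$.

\begin{theorem}\label{main}
Let $d\ge2$. There are a set $\mathcal G\subset[1,2]^d$ of full measure and numbers $s_0(r,d)$, $r=1,2,\dots$, with the following property. For $\nu\in\mathcal G$, $r\ge1$ and $s\ge s_0(r,d)$ there is $\eps_0=\eps_0(\nu,f,r,s)>0$ such that, if
\[
\|\psi_0\|_{H^{s+1}}+\|\psi_1\|_{H^{s-1}}\le\eps,\qquad 0<\eps\le\eps_0,
\]
then \eqref{beam} has a unique solution $\psi\in C^0([0,\eps^{-r}];H^{s+1})\cap C^1([0,\eps^{-r}];H^{s-1})$, and
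\[
\|\psi(t)\|_{H^{s+1}}+\|\partial_t\psi(t)\|_{H^{s-1}}\le2\eps\qquad\text{for }0\le t\le\eps^{-r}.
\]
\end{theorem}

\subsection*{Previous results}
After work of Imekraz \cite{Im} in dimension two, Bernier, Feola, Gr\'ebert and Iandoli \cite[Theorem 1]{BFGI} proved this statement with the time $\eps^{-\mathtt a+\delta}$, for any $\delta>0$ and $s\ge s_0(n,d)$. There $f=F'$, the function $F$ vanishes to order $n\ge3$ at $0$, and
\[
\mathtt a=(n-2)\Big(1+\frac3{d-1}\Big)+
\begin{cases}0,&n\text{ even},\\ \frac{\max\{4-d,0\}}{d-1},&n\text{ odd}.\end{cases}
\]
Since $\mathtt a\le4n-6$, \emph{the case $r=4n-6$ of Theorem \ref{main} contains their theorem in full}. Their proof combines refined small divisor estimates for two large modes, up to two Birkhoff normal form steps, and a modified energy step.

Bambusi, Feola and Montalto \cite{BFM} then obtained a bound $C\eps$ up to times of order $\eps^{-r}$, for every $r$, for a class of equations that includes the beam equation on generic flat tori. Theirs is the simplest earlier approach that we know. It takes as inputs a weak non-resonance condition and Bourgain's clustering lemma. It constructs a block Birkhoff normal form by iterating canonical transformations, and then estimates the low and high modes of the transformed system. Further developments, also based on normal forms, include \cite{BFLM,YL}. The paper \cite{BBGI} treats all compact manifolds, but controls a weaker norm than that of the data.

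\subsection*{What is new}
The time scale $\eps^{-r}$ is due to \cite{BFM}. Our contribution is the proof, which removes the normal form altogether.

At time $t$, switch the nonlinearity off over a period $T=\eps^{-1/2}$, which is within the reach of the local theory. A free wave remains; let $\mathrm{Out}(t)$ be its Sobolev energy, for a slightly adjusted weight. Doing the same backwards in time defines $\mathrm{In}(t)$. For $0\le t_1-t_0\le T$, the difference $\mathrm{Out}(t_1)-\mathrm{In}(t_0)$ is the energy gained in one scattering experiment with a slowly varying, compactly supported coupling. We compute it by Picard iteration. The non-resonant terms are negligible because the Fourier transform of a bump function decays rapidly. The resonant terms cancel, up to a negligible error, because the propagator is symmetric. Hence $\mathrm{Out}$ is almost constant.

The argument has no homological equations, changes of variables or Poisson brackets, and it treats all $d$ and $n$ at once. Small divisors enter only once, after the expansion is complete, so no estimate on them is propagated through an iteration. The bound we need for them also gets a short proof (Lemma \ref{dioph}). Everything is proved below, including the clustering lemma, apart from the textbook local theory recalled in Section \ref{sec:not}.

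\subsection*{Borrowed ideas}
Lemma \ref{chain} and the argument for it are Bourgain's \cite{B99,B05}. Its use for this problem, and the case distinction in Lemma \ref{weight}, come from \cite{BFM}, which builds on \cite{Bam,BG}. Lemma \ref{dioph} combines Liouville's trick of multiplying conjugates with a qualitative form of the Vandermonde argument of \cite{Bam}. Adiabatic switching \cite{GL} and the half-retarded, half-advanced propagator (the $K$-matrix of scattering theory) are classical in physics. Patching almost-invariants over short intervals, without changing variables, is also a feature of modulated Fourier expansions \cite{CHL}.

\section{Notation and local theory}\label{sec:not}

Let $\Lambda=\{(m_1/\nu_1,\dots,m_d/\nu_d):m\in\Z^d\}$ and write $u=\sum_{j\in\Lambda}u_je^{\ii j\cdot x}$. We normalise the volume to be $1$; this only rescales $\eps$, which is harmless as $r$ is arbitrary. Thus $\|u\|_{H^s}^2=\sum\jb j^{2s}|u_j|^2$, where $\jb j=(1+|j|^2)^{1/2}$. Let $\omega=(1+\Delta^2)^{1/2}$, with symbol $\omega_j=(1+|j|^4)^{1/2}$. For a weight $w:\Lambda\to(0,\infty)$ put
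\[
E_w(\phi;t)=\sum_{j}\frac{w_j}{\omega_j}\big(|\partial_t\phi_j(t)|^2+\omega_j^2|\phi_j(t)|^2\big).
\]
We write $E=E_{w^0}$ for the weight $w^0_j=\jb j^{2s-2}\omega_j$. Since $\jb j^2/\sqrt2\le\omega_j\le\jb j^2$, we have $w_j^0\le\jb j^{2s}$ and
\begin{equation}\label{equiv}
\sqrt{E(\phi;t)}\le\|\phi(t)\|_{H^{s+1}}+\|\partial_t\phi(t)\|_{H^{s-1}}\le\sqrt{3E(\phi;t)}.
\end{equation}

We always take $s\ge d$. Then $H^{s+1}$ is an algebra, and composition with a smooth function is bounded and Lipschitz on bounded sets of real functions in $H^{s+1}$. By Duhamel's formula and the contraction principle, for smooth $\chi:\R\to[0,1]$ the equation
\begin{equation}\label{switched}
(\partial_t^2+\omega^2)\phi=-g,\qquad g=\chi(t)f(\phi),
\end{equation}
has a unique local solution for data in $H^{s+1}\times H^{s-1}$, which continues as long as $E$ stays bounded. On any interval, $\sqrt E$ varies by at most $\int\|g\|_{H^{s-1}}dt$. Moreover $\|g\|_{H^{s+1}}\lesssim E$ when $E\le1$.

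Implicit constants may depend on $\nu,f,r,s$, on degrees and on orders of differentiation. They never depend on frequencies or on the parameters $\eps,T,K,B$.

A \emph{mode} is a pair $\alpha=(\sigma,j)\in\{\pm1\}\times\Lambda$, and $e_\alpha=e^{\ii(\sigma\omega_jt+j\cdot x)}$ is the corresponding free wave. For a tuple of modes $\bal=(\alpha_1,\dots,\alpha_q)$ and a weight $w$, set
\[
\Omega(\bal)=\sum_{l=1}^q\sigma_l\omega_{j_l},\qquad W(\bal)=\sum_{l=1}^q\sigma_lw_{j_l}.
\]
Two points of $\Lambda$ are \emph{equivalent} if they differ only by the signs of their coordinates. A tuple is \emph{paired} if, for each equivalence class, the $\sigma_l$ with $j_l$ in that class add up to $0$.

\section{A weight adapted to the resonances}

\begin{lemma}\label{dioph}
For all $\nu$ in a set $\mathcal G$ of full measure, all $q\ge1$ and all $q$-tuples $\bal$ that are not paired,
\[
|\Omega(\bal)|\gtrsim\big(\max_l\jb{j_l}\big)^{-\tau_q},\qquad\tau_q=2^{q+1}(dq+2).
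\]
\end{lemma}

\begin{proof}
Use the parameter $a=(\nu_1^{-2},\dots,\nu_d^{-2})\in[0,1]^d$, and label frequencies by $m\in\Z^d$, so that $|j|^2=\sum a_im_i^2$. Fix $q$ and put $N=2^q$, $\theta=1/(2N)$. If $\bal$ is not paired, grouping equivalent frequencies gives $\Omega=\sum_{k=1}^pc_k\sqrt{1+\lambda_k(a)^2}$. Here $1\le p\le q$, the $c_k$ are nonzero integers with $|c_k|\le q$, and the $\lambda_k$ are distinct linear forms with nonnegative integer coefficients. The product
\[
P_{\bal}(a)=\prod_{\eta\in\{\pm1\}^p}\ \sum_{k=1}^p\eta_kc_k\sqrt{1+\lambda_k(a)^2}
\]
is even in each square root. It is therefore an integer polynomial in $a$, of degree at most $N$.

This polynomial is not zero. Indeed, choose $a\in(0,\infty)^d$ at which the $\lambda_k(a)$ are distinct, and expand a factor of $P_{\bal}(ta)$ in powers of $t$. The coefficient of $t^{2i}$ is $\binom{1/2}{i}\sum_k\eta_kc_k\lambda_k(a)^{2i}$. By Vandermonde's determinant these coefficients do not all vanish, so every factor is a nonzero power series.

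Next, every nonzero integer polynomial $P$ of degree at most $N$ satisfies
\begin{equation}\label{int}
\int_{[0,1]^d}|P|^{-\theta}\,da\le3^d.
\end{equation}
To see this, factor $P=c\prod_i(a_d-z_i)$ in the last variable. Since $\int_0^1|y-z|^{-1/2}dy\le3$ for every $z\in\mathbb C$, H\"older's inequality gives $\int_0^1|P|^{-\theta}da_d\le3|c|^{-\theta}$. The leading coefficient $c$ is a nonzero integer polynomial in the other variables, so \eqref{int} follows by induction on $d$.

Let $\mu_{\bal}$ be the largest $\jb m$ among the $q$ labels of $\bal$. By \eqref{int}, the sum $\sum_{\bal}\mu_{\bal}^{-dq-1}|P_{\bal}(a)|^{-\theta}$ over all unpaired $q$-tuples is integrable, hence finite for almost every $a$. For such $a$ we get $|P_{\bal}(a)|\gtrsim\mu_{\bal}^{-2N(dq+1)}$. One factor of $P_{\bal}$ is $\Omega(\bal)$, and the others, fewer than $N$ in number, are $O(\mu_{\bal}^2)$. This gives the bound for this $q$. Finally, intersect over $q$.
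\end{proof}

From now on $\nu\in\mathcal G$ is fixed. A \emph{$B$-chain} with $m$ steps is a sequence of distinct points $j_0,\dots,j_m\in\Lambda$ such that $|j_{i+1}-j_i|+\big||j_{i+1}|^2-|j_i|^2\big|\le B$ for all $i<m$.

\begin{lemma}[Bourgain]\label{chain}
There is $\kappa=\kappa(d)\ge1$ such that, for large $B$, every $B$-chain has diameter at most $B^\kappa$.
\end{lemma}

\begin{proof}
The \emph{rank} of a chain is the dimension of the space $U$ spanned by the differences of its points. We show by induction that a chain of rank at most $k$ has fewer than $B^{\kappa_k}$ steps, where $\kappa_0=0$ and $\kappa_k=d(2d+1)(\kappa_{k-1}+1)+1$. Then $\kappa=\kappa_d+1$ works. The case $k=0$ is trivial.

It suffices to consider a chain of rank $k$ with at least $\ell=\lceil B^{\kappa_{k-1}}\rceil$ steps. Each of its points $j$ lies in a subchain of $\ell$ consecutive steps, which has rank $k$ by induction. So $U$ has a basis of vectors $e=j'-j$ with $j'$ in this subchain. They satisfy
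\[
|e|\le\ell B,\qquad |j\cdot e|=\tfrac12\big||j'|^2-|j|^2-|e|^2\big|\le(\ell B)^2.
\]
The Gram determinant of independent vectors of $\Lambda$ is at least $4^{-d}$, by the Cauchy--Binet formula. Cramer's rule therefore bounds the orthogonal projection of $j$ on $U$ by $C(\ell B)^{2d+1}$. All points of the chain have the same projection on $U^\perp$, so the chain lies in a ball of this radius. It thus has $O((\ell B)^{d(2d+1)})$ points, which is less than $B^{\kappa_k}$ for large $B$.
\end{proof}

\begin{lemma}\label{weight}
Let $Q\ge3$ and $A=(3\kappa+1)\tau_Q+1$. For every large $K$ there is an even weight $w$, with $w_j=(1+O(K^{-1}))w^0_j$, that has the following property. If
\begin{equation}\label{ordered}
3\le q\le Q,\qquad j_1+\dots+j_q=0,\qquad|j_1|\ge\dots\ge|j_q|,
\end{equation}
and $|\Omega(\bal)|\le K^{-A}$, then
\begin{equation}\label{Wgood}
|W(\bal)|\lesssim K^{d-s}\jb{j_1}^s\jb{j_2}^s\jb{j_3}^{s-d}.
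\end{equation}
\end{lemma}

\begin{proof}
Put $L=K^{3\kappa+1}$. Join $j,j'\in\Lambda$ by an edge if $|j|,|j'|\ge L$ and $|j-j'|+\big||j|^2-|j'|^2\big|\le K^3$. Let $w_j$ be the minimum of $w^0$ on the connected component of $j$. Points with $|j|<L$ are isolated, and all components have diameter at most $L/K$ by Lemma \ref{chain}. Hence $w_j=(1+O(K^{-1}))w_j^0$. The construction is invariant under sign changes of the coordinates, so equivalent points have equal weights.

Condition \eqref{ordered} implies $|j_1|\le Q|j_2|$. Hence, whatever the value of $\Omega(\bal)$,
\begin{equation}\label{Wtriv}
|W(\bal)|\lesssim\jb{j_1}^s\jb{j_2}^s.
\end{equation}
Now assume $|\Omega(\bal)|\le K^{-A}$.

\emph{If $|j_3|\ge K$}, then \eqref{Wgood} follows from \eqref{Wtriv}.

\emph{If $|j_2|<L$}, then $\bal$ is paired, since otherwise Lemma \ref{dioph} would give $|\Omega(\bal)|\gtrsim L^{-\tau_Q}=K^{1-A}$. So $W(\bal)=0$.

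\emph{If $|j_3|<K$ and $|j_2|\ge L$}, then $|j_1+j_2|\lesssim K$ and $|\sigma_1\omega_{j_1}+\sigma_2\omega_{j_2}|\lesssim K^2$. As $L\ge K^4$, this forces $\sigma_1=-\sigma_2$. Since $0\le\omega_j-|j|^2\le1$, the points $j_1$ and $-j_2$ are equal or joined by an edge. So the first two terms of $W(\bal)$ cancel. The others are $O(K^{2s})$, and $K^{2s}\le K^{-s}\jb{j_1}^s\jb{j_2}^s$.
\end{proof}

\section{One scattering experiment}

Given $r$, take $Q=2r+1$, let $A$ be as in Lemma \ref{weight}, and set
\[
s_0(r,d)=d+2r(A+1),\qquad T=\eps^{-1/2},\qquad K=T^{1/(A+1)}.
\]
Let $s\ge s_0$, so that $K^{d-s}\le\eps^r$. Let $\eps$ be small, and let $w$ be the weight of Lemma \ref{weight}.

Let $D$ be $\partial_t$ composed with the Fourier multiplier $w_j/\omega_j$, so that $De_\alpha=\ii\sigma w_je_\alpha$. Computing mode by mode, a real solution of \eqref{switched} satisfies
\begin{equation}\label{flux}
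\frac d{dt}E_w(\phi;t)=-2\int g\,D\phi\,dx,
\end{equation}
where the integral is the duality between $H^{s-1}$ and $H^{1-s}$. In particular, $E_w$ is constant on intervals where $\chi=0$.

\begin{proposition}\label{scatter}
Let $\chi:\R\to[0,1]$ be smooth and supported in an interval $I$ of length $3T$, with $|\chi^{(m)}|\lesssim T^{-m}$ for every $m$. Let $\phi$ be a real solution of \eqref{switched} on $\R$ with $E(\phi;t)\le9\eps^2$ for all $t$. Then
\[
|E_w(\phi;+\infty)-E_w(\phi;-\infty)|\lesssim\eps^{r+2}.
\]
\end{proposition}

\begin{proof}
Let $X$ be the algebra of bounded continuous maps from $\R$ to complex $H^{s+1}$, with the supremum norm $\|\cdot\|$. Let $X_I$ consist of those supported in $I$. Thus $\|\phi\|\lesssim\eps$, $g\in X_I$ and $\|g\|\lesssim\eps^2$. We use the bilinear pairing $[h,u]=\iint hu\,dx\,dt$.

\medskip\noindent\emph{Step 1: an exact formula.}
For $h\in X_I$ define
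\[
Rh(t)=\int_\R\frac{\sin(\omega|t-t'|)}{2\omega}\,h(t')\,dt'.
\]
Then $(\partial_t^2+\omega^2)Rh=h$ and $\|Rh\|+\|\partial_tRh\|\lesssim T\|h\|$. The kernel of $R$ is even in $t-t'$, that of $DR$ is odd, and both are even in $j$. Hence
\[
[Rh,h']=[h,Rh'],\qquad[h,DRh]=0\qquad(h,h'\in X_I).
\]
The function $v=\phi+Rg$ solves the free equation, and $\sqrt{E(v;t)}\lesssim\eps+T\eps^2\lesssim\eps$. Therefore
\begin{equation}\label{v}
v=\sum_\alpha v_\alpha e_\alpha,\qquad\sum_\alpha\jb j^{2s+2}|v_\alpha|^2\lesssim\eps^2.
\end{equation}
Integrating \eqref{flux} and using $[g,DRg]=0$, we get
\begin{equation}\label{exact}
E_w(\phi;+\infty)-E_w(\phi;-\infty)=-2[g,Dv].
\end{equation}

\medskip\noindent\emph{Step 2: Picard expansion.}
We have $\phi=v-Rg$ and $g=\chi f(\phi)$. Let $\sum_{m\ge2}f_my^m$ be the Taylor series of $f$. The system
\begin{equation}\label{formal}
\Phi=u-RG,\qquad G=\chi f(\Phi)
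\end{equation}
is solved by formal series $\Phi=\sum_{k\ge1}\phi_k(u)$ and $G=\sum_{k\ge2}g_k(u)$. Their terms are the continuous homogeneous polynomials of degree $k$ in $u\in X$ given by
\begin{equation}\label{rec}
\phi_1=u,\qquad g_k=\chi\sum_{m=2}^kf_m\sum_{k_1+\dots+k_m=k}\phi_{k_1}\cdots\phi_{k_m},\qquad\phi_k=-Rg_k\quad(k\ge2).
\end{equation}
By induction, $\|\phi_k(v)\|\lesssim T^{k-1}\eps^k$ and $\|g_k(v)\|\lesssim T^{k-2}\eps^k$. We claim that
\begin{equation}\label{rem}
\Big\|g-\sum_{2\le l\le k}g_l(v)\Big\|\lesssim T^{k-1}\eps^{k+1}\qquad(k\ge1).
\end{equation}
This is clear for $k=1$. If it holds for $k-1$, applying $R$ gives $\phi=\sum_{l<k}\phi_l(v)+O(T^{k-1}\eps^k)$ in $X$. Insert this in Taylor's formula $g=\chi\sum_{m=2}^kf_m\phi^m+O(\eps^{k+1})$. The terms of degree at most $k$ in $v$ add up to $\sum_{l\le k}g_l(v)$. Because $m\ge2$ and $T\eps\le1$, all other terms are $O(T^{k-1}\eps^{k+1})$. This proves \eqref{rem}.

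By \eqref{v}, $|[h,Dv]|\lesssim T\eps\|h\|$ for $h\in X_I$. Taking $k=2r$ in \eqref{rem}, and noting that $T^{2r}\eps^{2r+2}=\eps^{r+2}$, we obtain
\begin{equation}\label{expanded}
[g,Dv]=\sum_{q=3}^Q[g_{q-1}(v),Dv]+O(\eps^{r+2}).
\end{equation}
We use the same letters $\phi_k,g_k$ for the associated symmetric multilinear maps, and define
\[
b(\bal)=\big[g_{q-1}(e_{\alpha_1},\dots,e_{\alpha_{q-1}}),e_{\alpha_q}\big].
\]

\medskip\noindent\emph{Step 3: $b(\bal)$ is symmetric in all $q$ modes.}
Let $V$ be multiplication by $\chi f'(\Phi(u))$, a formal series with no constant term. Differentiating \eqref{formal} in $u$ gives $G'=V(1-RG')$, that is,
\[
G'=V-VRV+VRVRV-\cdots,
\]
with finitely many terms in each degree. Both $V$ and $R$ are symmetric for $[\cdot,\cdot]$, hence so is each term on the right. Taking the part of degree $q-2$, we see that $[g_{q-1}(u,\dots,u,h),h']$ is symmetric in $h,h'\in X$. After polarising in $u$, this shows that $b$ is symmetric in its last two arguments. It is symmetric in the first $q-1$ by definition, and the claim follows.

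\medskip\noindent\emph{Step 4: $b(\bal)=0$ unless $j_1+\dots+j_q=0$, and for every integer $M\ge0$}
\begin{equation}\label{decay}
|b(\bal)|\lesssim T^{q-2}\big(1+T|\Omega(\bal)|\big)^{-M}.
\end{equation}
Write $e=e_{\alpha_1}\cdots e_{\alpha_k}=e^{\ii(\xi t+j\cdot x)}$. We claim that
\[
\phi_k(e_{\alpha_1},\dots,e_{\alpha_k})=\rho(t)\,e,\qquad g_k(e_{\alpha_1},\dots,e_{\alpha_k})=\gamma(t)\,e,
\]
where $\gamma$ is supported in $I$ and, for all $M$ and uniformly in the modes,
\[
|\rho^{(M)}|\lesssim T^{k-1-M},\qquad|\gamma^{(M)}|\lesssim T^{k-2-M}.
\]
For $k=1$ we have $\rho=1$. For $k\ge2$, the claim for $g_k$ follows by induction from \eqref{rec} and Leibniz's rule, since each product there has $m\ge2$ factors. Then $\rho$ is the convolution of $\gamma$ with $-e^{-\ii\xi t}\sin(\omega_j|t|)/(2\omega_j)$, a function bounded by $1$. So $|\rho^{(M)}|\le\|\gamma^{(M)}\|_{L^1}\lesssim T^{k-1-M}$, which proves the claim.

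Take $k=q-1$. The integral in $x$ defining $b(\bal)$ vanishes unless $\sum j_l=0$, and in that case $b(\bal)=\int\gamma(t)e^{\ii\Omega(\bal)t}dt$. Integration by parts gives \eqref{decay}.

\medskip\noindent\emph{Step 5: conclusion.}
We bound each term in \eqref{expanded}. By continuity we may assume that the sum in \eqref{v} is finite. By Step 3,
\[
[g_{q-1}(v),Dv]=\sum_{\bal}b(\bal)\,\ii\sigma_qw_{j_q}\,v_{\alpha_1}\cdots v_{\alpha_q}=\frac{\ii}{q}\sum_{\bal}b(\bal)W(\bal)\,v_{\alpha_1}\cdots v_{\alpha_q}.
\]
The last summand is symmetric, so at the cost of a factor $q!$ we need only sum its modulus over tuples satisfying \eqref{ordered}. For these,
\[
|b(\bal)W(\bal)|\lesssim T^{q-2}K^{d-s}\jb{j_1}^s\jb{j_2}^s\prod_{l\ge3}\jb{j_l}^{s-d}.
\]
Indeed, if $|\Omega(\bal)|\le K^{-A}$, use \eqref{Wgood} and \eqref{decay} with $M=0$. Otherwise $T|\Omega(\bal)|>K$, and we use \eqref{Wtriv} and \eqref{decay} with $M\ge s$.

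Put $y_j=\jb j^s(|v_{(1,j)}|+|v_{(-1,j)}|)$, so that $\|y\|_{\ell^2}\lesssim\eps$. By the Cauchy--Schwarz inequality,
\[
\sum_{j_1+\dots+j_q=0}y_{j_1}y_{j_2}\prod_{l\ge3}\jb{j_l}^{-d}y_{j_l}\le\|y\|_{\ell^2}^2\Big(\sum_j\jb j^{-d}y_j\Big)^{q-2}\lesssim\eps^q.
\]
Hence $|[g_{q-1}(v),Dv]|\lesssim(T\eps)^{q-2}K^{d-s}\eps^2\le\eps^{r+2}$. Together with \eqref{exact} and \eqref{expanded}, this proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{main}}

By \eqref{equiv}, $E(\psi;0)\le\eps^2$. Suppose that $\psi$ exists and satisfies $E(\psi;t)\le4\eps^2$ on $[0,t_*]$, where $t_*\le\eps^{-r}$. We show that, for small $\eps$,
\begin{equation}\label{goal}
E(\psi;t_*)\le\tfrac43\eps^2.
\end{equation}
By continuity and the local theory, $\psi$ then exists on $[0,\eps^{-r}]$ and satisfies $E\le\frac43\eps^2$ there. By \eqref{equiv}, this gives the bound $2\eps$ of the theorem.

Fix a smooth $\beta:\R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For $0\le t_0\le t_1\le t_*$ with $t_1-t_0\le T$, put
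\[
\chi(t)=\beta\Big(\frac{t-t_0}T\Big)\,\beta\Big(\frac{t_1-t}T\Big).
\]
Let $\phi$ solve \eqref{switched} with the Cauchy data of $\psi$ at time $t_0$. As long as $E(\phi;t)\le9\eps^2$, the quantity $\sqrt{E(\phi;t)}$ varies by at most $CT\eps^2=C\eps^{3/2}$. So $\phi$ is global, and Proposition \ref{scatter} applies to it.

Since $\chi=1$ on $[t_0,t_1]$, the solutions $\phi$ and $\psi$ also have the same Cauchy data at $t_1$. For $t\ge t_1$ we have $\chi(t)=\beta((t_1-t)/T)$. Therefore $\mathrm{Out}(t_1):=E_w(\phi;+\infty)$ does not depend on $t_0$. In the same way, $\mathrm{In}(t_0):=E_w(\phi;-\infty)$ does not depend on $t_1$. Applying Proposition \ref{scatter} to the pairs $(t_0,t_1)$ and $(t_0,t_0)$ gives
\[
|\mathrm{Out}(t_1)-\mathrm{Out}(t_0)|\le|\mathrm{Out}(t_1)-\mathrm{In}(t_0)|+|\mathrm{Out}(t_0)-\mathrm{In}(t_0)|\lesssim\eps^{r+2}.
\]
Cutting $[0,t_*]$ into $O(\eps^{-r+1/2})$ intervals of length at most $T$, we get
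\[
|\mathrm{Out}(t_*)-\mathrm{Out}(0)|\lesssim\eps^{5/2}.
\]
The right side of \eqref{flux} is $O(\eps^3)$, and switching off takes time $T$. Hence
\[
|\mathrm{Out}(t)-E_w(\psi;t)|\lesssim T\eps^3=\eps^{5/2}\qquad(0\le t\le t_*).
\]
It follows that $E_w(\psi;t_*)\le E_w(\psi;0)+C\eps^{5/2}$. Finally $E_w=(1+O(K^{-1}))E$, so
\[
E(\psi;t_*)\le\big(1+CK^{-1}+C\eps^{1/2}\big)\eps^2.
\]
Since $K\to\infty$ as $\eps\to0$, this proves \eqref{goal} and the theorem. \qed

\end{document}
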